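\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}

\title{\textbf{Split Operators for Arbitrary Hamiltonians and the Non-commutative Landau Problem:\\ From Sums of Commutators to a Single Associator}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time evolution in a Jordan algebra of observables is expressed through associators, and this requires a decomposition of the Hamiltonian into commutators of observables, called split operators. Dereli and Y\"or\"uk obtained such decompositions, with four commutators, for bounded Hamiltonians and for the non-commutative Landau problem with a harmonic potential. We prove that \emph{every} self-adjoint operator $H$ on an infinite dimensional separable Hilbert space is a \emph{single} commutator $i[R,S]$ of operators that are essentially self-adjoint on a common invariant core. The space of all finite-energy vectors can serve as this core if and only if the essential spectrum of $H$ is not a nonempty compact subset of $(0,\infty)$ or of $(-\infty,0)$. This extends Radjavi's theorem on self-commutators to unbounded operators. On that domain the split operators can be bounded by $(1+|H|)^{1/2}w(|H|)$, where $w$ tends to infinity as slowly as we wish, and the factor $w$ cannot be omitted for any unbounded semibounded $H$. It follows that every Hamiltonian dynamics obeys a Jordan--Schr\"odinger equation with one associator. For the non-commutative Landau problem we give one explicit pair of split operators, valid for all parameters, and we determine exactly when the non-commutative parameter is an associator with the Hamiltonian and a coordinate as its first two entries.
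\end{abstract}

\medskip
\noindent\textbf{Keywords:} Jordan algebras, split operators, self-commutators, essential self-adjointness, Landau problem, non-commutative geometry

\section{Introduction}

The program of Jordan, von Neumann and Wigner \cite{JNW} asks for a description of a quantum system in which only observables appear. Their natural multiplication is the Jordan product $A\bullet B=\frac12(AB+BA)$, whose failure to be associative is measured by
\begin{equation}
\label{eq:associator}
[A,B,C]:=(A\bullet B)\bullet C-A\bullet(B\bullet C)=\frac14[B,[A,C]].
\end{equation}
The commutator in the Liouville equation is not an operation of this algebra. However, if the Hamiltonian has the form $H=i\sum_j[R_j,S_j]$ with observables $R_j,S_j$, then \eqref{eq:associator} turns the Liouville equation into
$$
\dot\rho=-\frac4\hbar\sum_j[R_j,\rho,S_j].
$$
The scope of this formulation thus depends on which Hamiltonians admit such \emph{split operators}, on how many are needed, and on how large they have to be.

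\medskip

Building on the non-associative quantum mechanics of Schupp and Szabo \cite{SchuppSzabo}, Dereli and Y\"or\"uk \cite{DY} studied this equation in infinite dimensions. They wrote each bounded Hamiltonian as a sum of four commutators. They also treated an unbounded model, the non-commutative Landau problem in a harmonic potential of frequency $\omega>0$. There they found two pairs of split operators for each of the two oscillator modes, all essentially self-adjoint on the span of the energy eigenstates, and they expressed the non-commutative parameter $\theta$ as an associator. Their construction rests on the ladder operators of the model.

\medskip

For bounded operators the theory of commutators is well developed. Halmos \cite{Halmos} showed that two commutators always suffice, and Brown and Pearcy \cite{BP} characterized the single commutators. The result closest to ours is Radjavi's theorem \cite{Radjavi}, recalled in Section~2, which decides when $H=i[R,S]$ with $R,S$ bounded and self-adjoint. Halpern \cite{Halpern} extended it to properly infinite von Neumann algebras, and Fan and Fong \cite{FF} settled the case of compact $R,S$. On the Jordan side, Upmeier \cite{Upmeier} determined when all derivations of a $JBW$-algebra are finite sums of associators.

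\medskip

Less is known about unbounded operators. Timmermann \cite{Timmermann} gave criteria for diagonal, quasidiagonal and finite rank operators to be commutators in algebras of unbounded operators, and discussed self-commutators in these algebras. Kadison, Liu and Thom \cite{KLT} studied sums of commutators of operators affiliated with type II$_1$ algebras. In our problem the difficulty is that $R$ and $S$ have to be observables, so they must be essentially self-adjoint and not merely symmetric. For example, let $H$ have the simple eigenvalues $1,4,9,\dots$ of a particle in a box. The classical device \cite{FF} is the weighted shift $X$ with weights $a_n=(1+4+\dots+n^2)^{1/2}$, which satisfies $X^\dagger X-XX^\dagger=H$ on the span of the eigenvectors. But $a_{n-1}a_{n+1}\le a_n^2$ and $\sum_n a_n^{-1}<\infty$, so Berezanskii's criterion \cite[Ch.~VII]{Berezanskii} shows that $X+X^\dagger$ is not essentially self-adjoint.

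\medskip

In this paper we solve the problem for all self-adjoint $H$. One commutator always suffices on a suitable core, and we find the exact condition under which it suffices on the space of finite-energy vectors. That space is the whole Hilbert space when $H$ is bounded, and it is the domain of \cite{DY} for the Landau problem with $\omega>0$. We also find the optimal growth of split operators for semibounded Hamiltonians. The pairs in \cite{DY} are quadratic in the ladder operators and hence of the order of $H$. We show that growth arbitrarily close to $|H|^{1/2}$ is possible, whereas $|H|^{1/2}$ itself is not. Our method is a recursion for a matrix of staircase shape, a shape introduced into commutator theory by Weiss (see \cite{BPW}). Two out of every three stages of the recursion only solve the commutator equation. The third also produces an approximate solution of a resolvent equation, and this forces essential self-adjointness.

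\medskip

Section~2 fixes the setting. Section~3 contains the recursion, the main theorem and the proof that the growth bound is optimal. In Section~4 we return to the non-commutative Landau problem and give closed formulas. The Jordan--Schr\"odinger equation for an arbitrary Hamiltonian is derived in Section~5, and Section~6 summarizes the results. One construction on a smaller domain is placed in the Appendix.

\section{Unbounded Observables}

\subsection{The Finite-Energy Domain}

Throughout, $\HH$ is an infinite dimensional separable complex Hilbert space and $H$ is a self-adjoint operator on $\HH$, with spectral projections $\mathbf 1_B(H)$. The essential spectrum $\sess(H)$ consists of those real $\lambda$ for which $\mathbf 1_B(H)$ has infinite rank for every open interval $B$ containing $\lambda$.

\begin{definition}
Put $P_N=\mathbf 1_{[-N,N]}(H)$. The \emph{finite-energy domain} of $H$ is
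$$
\DD_H=\bigcup_{N=1}^\infty P_N\HH .
$$
\end{definition}

This space is a core for $H$ and is invariant under $H$ and $e^{-itH}$. It does not change when a real constant is added to $H$.

\begin{lemma}
\label{lem:local}
Let $T:\DD_H\to\DD_H$ be symmetric. For every $N$, the operator $TP_N$ is bounded and its range lies in $P_M\HH$ for some $M\ge N$.
\end{lemma}

\begin{proof}
Since $T$ is closable, the everywhere defined operator $TP_N$ is closed, hence bounded. The closed subspaces $\{\psi:TP_N\psi\in P_M\HH\}$, $M\geq N$, cover $\HH$. By Baire's theorem one of them equals $\HH$.
\end{proof}

\subsection{Split Operators}

\begin{definition}
Let $\DD$ be a core for $H$. A \emph{split pair} for $H$ on $\DD$ is a pair of operators $R,S:\DD\to\DD$, each essentially self-adjoint on $\DD$, such that
$$
H\psi=i[R,S]\psi\qquad\text{for all }\psi\in\DD .
$$
\end{definition}

If $(R,S)$ is a split pair for $H$, then so is $(S,-R)$, while $(-R,S)$ is a split pair for $-H$. An orthogonal direct sum of split pairs is a split pair on the algebraic direct sum of their domains, because the ranges of $R\pm i$ and $S\pm i$ remain dense.

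Writing $X=(R+iS)/\sqrt2$ gives $i[R,S]=X^*X-XX^*$ for bounded self-adjoint $R,S$. The characterization of bounded self-commutators therefore reads as follows.

\begin{theorem}[\cite{Radjavi}]
\label{thm:radjavi}
A bounded self-adjoint operator $H$ on $\HH$ equals $i[R,S]$ for some bounded self-adjoint $R,S$ if and only if $\sess(H)$ meets both $(-\infty,0]$ and $[0,\infty)$.
\end{theorem}

\begin{definition}
We call $H$ \emph{obstructed} if $\sess(H)$ is a nonempty compact subset of $(0,\infty)$ or of $(-\infty,0)$.
\end{definition}

\begin{definition}
A \emph{weight} is a non-decreasing unbounded function $w:[0,\infty)\to[1,\infty)$. For a weight $w$ we set
$$
G_w(\lambda)=(1+|\lambda|)^{1/2}\,w(|\lambda|),\qquad\lambda\in\mathbb R .
$$
\end{definition}

\section{Split Operators for Arbitrary Hamiltonians}

\subsection{Staircase Construction}

Let $\KK$ be a nonzero Hilbert space, let $\EE$ be the algebraic direct sum of copies of $\KK$ indexed by $n\ge1$, and let $e_n:\KK\to\EE$ be the inclusion of the $n$th copy. We first split a block diagonal operator whose first block is prescribed and whose other blocks may be selected from a supply of blocks of high energy. The case $\KK=\mathbb C$ already contains the whole idea.

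\begin{proposition}
\label{prop:staircase}
Let $w$ be a weight and let $h_1$ be a bounded self-adjoint operator on $\KK$. Let $\{h^\alpha\}_{\alpha\in I}$ be self-adjoint operators on $\KK$ with $E^\alpha\le h^\alpha\le E^\alpha+1$, where the real numbers $E^\alpha$ are unbounded above. Then there are distinct indices $\alpha_2,\alpha_3,\ldots\in I$ such that, with $h_n=h^{\alpha_n}$ for $n\geq2$, the operator $h=\bigoplus_{n\ge1}h_n$ has a split pair on $\EE$ satisfying
\begin{equation}
\label{eq:six}
\|R\psi\|+\|S\psi\|\le 6\,\|G_w(h)\psi\|,\qquad\psi\in\EE .
\end{equation}
\end{proposition}

\begin{proof}
We write $E_n=E^{\alpha_n}$. All congruences are modulo $3$.

\medskip
\noindent\emph{The equations.} We shall construct a matrix $X=(X_{jk})_{j,k\ge1}$ with entries in $\mathcal B(\KK)$ such that
\begin{itemize}
\item[(S1)] $X_{jk}=0$ if $j>3k$ or $k\ge3j$, and $t_k:=X_{3k,k}$ is positive with a bounded inverse;
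\item[(S2)] $X_{jk}=X_{kj}=0$ if $j\equiv1$ and $k\le j$.
\end{itemize}
By (S1), both $X$ and $X^\dagger=(X_{kj}^*)_{j,k}$ map $\EE$ into itself. Define the symmetric operators
$$
T_\zeta=\zeta X+\bar\zeta X^\dagger\quad(\zeta=1,-i),\qquad R=\frac{T_1}{\sqrt2},\qquad S=\frac{T_{-i}}{\sqrt2}.
$$
Then $i[R,S]=X^\dagger X-XX^\dagger$. For $m\le n$ put
$$
Z_{mn}=\sum_{r<3m}\bigl(X_{mr}X_{nr}^*-X_{rm}^*X_{rn}\bigr).
$$
By (S1), the $(m,n)$ entry of $X^\dagger X-XX^\dagger$ is $t_mX_{3m,n}-Z_{mn}$. Since this matrix is Hermitian, $i[R,S]=h$ is equivalent to
\begin{align}
X_{3m,n}&=t_m^{-1}Z_{mn}\qquad(m<n),\label{eq:off}\\
t_n^2&=h_n+Z_{nn}\qquad(n\geq1).\label{eq:diag}
\end{align}

Stage $n$ of the construction selects $h_n$ (if $n\geq2$) and fixes the entries $X_{nj}$ and $X_{jn}$ with $j\ge n$. Entries required to vanish by (S1) are set to zero, and no entry is changed once it is fixed. At stage $n$ we call a quantity \emph{known} if it is determined by stages $1,\dots,n-1$. Thus every entry with at least one index below $n$ is known. For $n<j<3n$ we shall use the \emph{column rule}
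\begin{equation}
\label{eq:column}
X_{jn}=\begin{cases}t_m^{-1}Z_{mn}&\text{if }j=3m,\\ 0&\text{if }j\not\equiv0.\end{cases}
\end{equation}
Here $m<n$, so the right-hand side involves only known entries and the entries $X_{nr},X_{rn}$ with $r<j$.

We also need an elementary identity. If $W$ is bounded and self-adjoint, and $\sigma$ is a positive invertible bounded operator commuting with $W$, then the self-adjoint operators
\begin{equation}
\label{eq:ab}
a=\tfrac12\bigl(\sigma+(W-\II)\sigma^{-1}\bigr),\qquad b=\tfrac12\bigl(\sigma-(W-\II)\sigma^{-1}\bigr)
\end{equation}
satisfy $a+b=\sigma$ and $a^2-b^2=W-\II$.

Before starting, assign to each $n\in\{4,7,10,\dots\}$ a triple $(k,\zeta,\tau)$ with $k<n$, in such a way that every triple with $k\ge1$, $\zeta\in\{1,-i\}$ and $\tau\in\{i,-i\}$ occurs infinitely often.

\medskip
\noindent\emph{Stage $1$.} Take $W=h_1$ and $\sigma=(\II+|h_1|)^{1/2}$ in \eqref{eq:ab}, and set
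$$
X_{11}=0,\qquad X_{21}=a,\qquad X_{12}=b,\qquad t_1=\II .
$$
Then $Z_{11}=b^2-a^2=\II-h_1$, so \eqref{eq:diag} holds for $n=1$. As $|h_1-\II|\le\sigma^2$, the functional calculus gives $\|a\xi\|,\|b\xi\|\le\|\sigma\xi\|$. Hence
\begin{equation}
\label{eq:first-bound}
\|Xe_1\xi\|+\|X^\dagger e_1\xi\|\le3\|G_w(h_1)\xi\|,\qquad\xi\in\KK .
\end{equation}

\medskip
\noindent\emph{Stages $n\equiv0$ and $n\equiv2$.} We begin with the row. If $n\equiv2$, set $X_{nj}=0$ for all $j\ge n$. If $n=3m$, set
\begin{equation}
\label{eq:row}
X_{nj}=t_m^{-1}Z_{mj}=t_m^{-1}\sum_{r<n}\bigl(X_{mr}X_{jr}^*-X_{rm}^*X_{rj}\bigr),\qquad j\ge n .
\end{equation}
All entries on the right are known. If $j\ge3n$ or $j\equiv1$, then $X_{jr}=X_{rj}=0$ for all $r<n$, by (S1) or (S2) for the earlier stages. Thus \eqref{eq:row} respects (S1) and (S2).

Next define $X_{jn}$ by \eqref{eq:column}, successively for $j=n+1,\dots,3n-1$. This also respects (S2). None of the entries defined so far depends on $h_n$, and together they determine the self-adjoint operator $Z_{nn}$. For any choice of $h_n$ with $E_n>\|Z_{nn}\|$, the operator $t_n=(h_n+Z_{nn})^{1/2}$ is positive and invertible, and it satisfies \eqref{eq:diag}.

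\medskip
\noindent\emph{Stages $n\equiv1$, $n\ge4$.} Let $(k,\zeta,\tau)$ be the triple assigned to $n$ and write $T=T_\zeta$. The first $n-1$ columns of $T$ are known. If $Q$ denotes the projection onto the first $n-1$ summands, then $QTQ$ is a known bounded self-adjoint operator on $\KK^{n-1}$. Put
$$
u=(QTQ-\tau)^{-1}e_k:\KK\to\KK^{n-1},\qquad z=(\II-Q)Tu=\sum_je_jz_j ,
$$
so that
\begin{equation}
\label{eq:error}
(T-\tau)u=e_k+z .
\end{equation}
The operators $z_j\in\mathcal B(\KK)$ are known. By (S1) and (S2), $z_j=0$ unless $n<j\le3n-3$ and $j\not\equiv1$. We shall use the $n$th column of $T$ to cancel the error $z$.

Let $L=E_n^{1/2}$, where $E_n\geq1$ is still to be chosen. Set $X_{nn}=0$. Successively for $j=n+1,\dots,3n-2$, define first $X_{jn}$ by \eqref{eq:column} and then $X_{nj}$ by
\begin{equation}
\label{eq:cancel}
\zeta X_{jn}+\bar\zeta X_{nj}^*=-Lz_j .
\end{equation}
Both entries vanish when $j\equiv1$, as (S2) demands. Moreover $X_{nr}=X_{rn}=0$ for $r\le n$, again by (S2). Induction on $j$ therefore shows that each of the entries just defined is $L$ times a known operator. Consequently
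$$
W:=h_n+\sum_{r\le3n-2}\bigl(X_{nr}X_{nr}^*-X_{rn}^*X_{rn}\bigr)=h_n+L^2W_0,
$$
where $W_0$ is known and self-adjoint. Apply \eqref{eq:ab} with this $W$ and $\sigma=(L/n)\II$, and complete the stage by setting
$$
X_{3n-1,n}=\bar\zeta a,\qquad X_{n,3n-1}=\bar\zeta b,\qquad t_n=\II .
$$
Since $3n-1\equiv2$, condition (S2) is preserved. We have $h_n+Z_{nn}=W+b^2-a^2=\II$, which is \eqref{eq:diag}. From $\|h_n\|\le2L^2$ we obtain
$$
\|a\|,\ \|b\|\le\frac L2\Bigl(\frac1n+n\bigl(3+\|W_0\|\bigr)\Bigr).
$$
By \eqref{eq:cancel} and $a+b=(L/n)\II$, the $n$th column of $T$ is
\begin{equation}
\label{eq:nth-column}
Te_n=-Lz+\frac Ln\,e_{3n-1}+\zeta e_{3n}.
\end{equation}

\medskip
\noindent\emph{Selection of $h_n$.} In both kinds of stage with $n\ge2$, there is a known constant $C_n$ such that, for every choice of $h_n$ with $E_n$ sufficiently large, the stage can be carried out and
$$
\|Xe_n\|+\|X^\dagger e_n\|\le C_nE_n^{1/2}.
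$$
Select an unused index $\alpha_n$ with $E_n$ so large that, in addition, $E_n\ge n^2$ and $w(E_n)\ge2^nC_n$. Since $G_w(h_n)\ge E_n^{1/2}w(E_n)$, this gives
\begin{equation}
\label{eq:nth-bound}
\|Xe_n\xi\|+\|X^\dagger e_n\xi\|\le2^{-n}\|G_w(h_n)\xi\|,\qquad\xi\in\KK .
\end{equation}

\medskip
\noindent\emph{Verification.} Equation \eqref{eq:diag} was imposed at stage $n$. Equation \eqref{eq:off} was imposed at stage $3m$ through \eqref{eq:row} if $3m\le n$, and at stage $n$ through \eqref{eq:column} if $n<3m\le3n-3$. Hence $i[R,S]=h$ on $\EE$.

For $\psi=\sum_ne_n\xi_n\in\EE$ we have $\|G_w(h_n)\xi_n\|\le\|G_w(h)\psi\|$. Summing \eqref{eq:first-bound} and \eqref{eq:nth-bound} gives $\|X\psi\|+\|X^\dagger\psi\|\le4\|G_w(h)\psi\|$, and \eqref{eq:six} follows because $4\sqrt2<6$.

Finally, fix a triple $(k,\zeta,\tau)$ and let $n$ be any stage to which it is assigned. By \eqref{eq:error} and \eqref{eq:nth-column},
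$$
(T_\zeta-\tau)\bigl(u+L^{-1}e_n\bigr)=e_k+\frac1n\,e_{3n-1}+L^{-1}\bigl(\zeta e_{3n}-\tau e_n\bigr).
$$
Since $L\ge n$, the right-hand side differs from $e_k$ by at most $3/n$ in norm. As $n$ can be arbitrarily large, the closure of $(T_\zeta-\tau)\EE$ contains $e_k\KK$. This holds for all $k$, so $(T_\zeta\pm i)\EE$ is dense for both signs. Thus $R$ and $S$ are essentially self-adjoint on $\EE$.
\end{proof}

\subsection{The Hamiltonian as a Single Commutator}

Proposition~\ref{prop:staircase} uses only a sparse part of the spectrum. Repeating it infinitely often exhausts the Hilbert space and leads to our main result.

\begin{theorem}
\label{thm:main}
Let $H$ be any self-adjoint operator on $\HH$.
\begin{enumerate}
\item[\rm(i)] $H$ has a split pair on $\DD_H$ if and only if $H$ is not obstructed.
\item[\rm(ii)] If $H$ is not obstructed, then for every weight $w$ the split pair can be chosen so that, for some constant $C$,
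\begin{equation}
\label{eq:growth}
\|R\psi\|+\|S\psi\|\le C\,\bigl\|(\II+|H|)^{1/2}w(|H|)\psi\bigr\|,\qquad\psi\in\DD_H .
\end{equation}
One may take $C=6$ when $\sess(H)$ is empty or unbounded.
\item[\rm(iii)] If $H$ is obstructed, then $H=i[R_1,S_1]+i[R_2,S_2]$ on $\DD_H$, with four essentially self-adjoint operators mapping $\DD_H$ into itself.
\item[\rm(iv)] In every case, $H$ has a split pair on some core that is invariant under all $e^{-itH}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Case 1: $\sess(H)$ is empty or unbounded.} After replacing $H$ by $-H$ if necessary, we claim that there is an orthogonal decomposition $\HH=\bigoplus_{\alpha\in\mathbb N}\KK_\alpha$ into reducing subspaces such that:
\begin{itemize}
\item all $\KK_\alpha$ have the same dimension, $H$ is bounded on each, and their algebraic sum is $\DD_H$;
\item for $\alpha$ in some infinite set $I\subseteq\mathbb N$ we have $E^\alpha\le H\le E^\alpha+1$ on $\KK_\alpha$, with $E^\alpha\to\infty$ along $I$.
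\end{itemize}
If $\sess(H)$ is empty, take the lines spanned by the vectors of an orthonormal eigenbasis. The moduli of the eigenvalues tend to infinity, and we may assume that infinitely many eigenvalues are positive. If $\sess(H)$ is unbounded, we may assume that it is unbounded above. Then infinitely many of the spectral windows $\mathbf 1_{[k,k+1)}(H)\HH$, $k\in\mathbb Z$, have $k>0$ and infinite dimension. Divide these windows into two infinite families. The members of the first are the $\KK_\alpha$ with $\alpha\in I$. Adjoin each window outside both families to a different member of the second family. The members of the second family, enlarged in this way, are the other $\KK_\alpha$. This proves the claim.

Identify all $\KK_\alpha$ unitarily with one space $\KK$, and partition $I$ into infinite sets $I_1,I_2,\dots$. We proceed in rounds $s=1,2,\dots$. Let $\beta_s$ be the least index not used in earlier rounds. Apply Proposition~\ref{prop:staircase} with $h_1=H|_{\KK_{\beta_s}}$ and with the supply $H|_{\KK_\alpha}$, $\alpha\in I_s\setminus\{\beta_1,\dots,\beta_s\}$. Round $s$ uses $\beta_s$ and the indices selected by the proposition. The earlier rounds use only finitely many elements of $I_s$, all among $\beta_1,\dots,\beta_{s-1}$, so $\beta_s$ exists and no index is used twice. By the minimality of $\beta_s$, every index is eventually used. The direct sum of the resulting pairs is a split pair on $\DD_H$.

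To check \eqref{eq:growth}, let $\psi_s$ be the component of $\psi\in\DD_H$ belonging to round $s$. The proof of the proposition gives
$$
\|R\psi_s\|,\ \|S\psi_s\|\le\frac{\|X\psi_s\|+\|X^\dagger\psi_s\|}{\sqrt2}\le3\|G_w(H)\psi_s\|.
$$
Squaring and summing over $s$ gives $\|R\psi\|,\|S\psi\|\le3\|G_w(H)\psi\|$. This proves all assertions in Case~1.

\medskip
\noindent\emph{Case 2: $\sess(H)$ is nonempty and compact.} Choose $N$ with $\sess(H)\subset(-N,N)$, and with $P_N=\II$ if $H$ is bounded. Write $P=P_N$ and $H=H_b\oplus H_d$, where $H_b$ acts on $P\HH$. Then $P_M-P$ has finite rank for all $M\ge N$. The space $P\HH$ is infinite dimensional, $H_b$ is bounded, and $\sess(H_b)=\sess(H)$. The summand $H_d$ is either absent, or it acts on an infinite dimensional space and has empty essential spectrum, so that Case~1 applies to it. Also $\DD_H=P\HH\oplus\DD_{H_d}$.

If $H$ is not obstructed, then $\sess(H_b)$ meets both closed half-lines. Theorem~\ref{thm:radjavi} gives a bounded split pair for $H_b$. Adding the pair for $H_d$, we obtain a split pair on $\DD_H$ that satisfies \eqref{eq:growth}.

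Now let $H$ be obstructed, and suppose that $(R,S)$ is a split pair on $\DD_H$. By Lemma~\ref{lem:local}, $r=PRP$ and $s=PSP$ are bounded and self-adjoint, while $(\II-P)RP$ and $(\II-P)SP$ have finite rank. On $P\HH$ we have
$$
H_b=i\bigl((RP)^*SP-(SP)^*RP\bigr),
$$
so $H_b-i[r,s]$ has finite rank. By Weyl's theorem $\sess(i[r,s])=\sess(H)$, which contradicts Theorem~\ref{thm:radjavi}. This completes (i) and (ii).

For (iii), let $U$ be a self-adjoint unitary on $P\HH$ with two infinite dimensional eigenspaces, and let $t>\|H_b\|$. The quadratic form of each of the operators $tU$ and $H_b-tU$ is positive definite on one of these eigenspaces and negative definite on the other. Their essential spectra therefore meet both closed half-lines, and Theorem~\ref{thm:radjavi} applies to both. Now use $H=\bigl((H_b-tU)\oplus H_d\bigr)+\bigl(tU\oplus0\bigr)$.

It remains to prove (iv) for obstructed $H$. In Appendix~\ref{app:obstructed} we construct a split pair for $H_b$ on a dense subspace of $P\HH$ that is invariant under $e^{-itH_b}$. Its direct sum with the pair for $H_d$ has the required properties.
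\end{proof}

\begin{remark}
Parts (i) and (ii) provide a split pair on $\DD_H$ for every Hamiltonian with compact resolvent and every Hamiltonian with unbounded essential spectrum. Examples are the particle in a box, anharmonic oscillators, the hydrogen atom and the free Dirac operator. With $w(\lambda)=1+\log(1+\lambda)$, the bound \eqref{eq:growth} shows that the closures of $R$ and $S$ are defined on the whole domain of $H$.
\end{remark}

\subsection{Optimal Growth of the Split Operators}

We next show that the weight in \eqref{eq:growth} is unavoidable. The argument tests the commutator on approximate eigenvectors, as is customary for positive commutators (cf.~\cite{Putnam}). We say that an operator $T$ on $\DD$ has \emph{square-root growth} if $\|T\psi\|\le C\|(\II+|H|)^{1/2}\psi\|$ for some $C$ and all $\psi\in\DD$.

\begin{theorem}
\label{thm:sharp}
Let $H$ be unbounded and semibounded, and let $(R,S)$ be a split pair for $H$ on any core $\DD$. Then $R$ and $S$ do not both have square-root growth. If $\DD=\DD_H$, then neither has square-root growth.
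\end{theorem}

\begin{proof}
We may assume that $H+c\ge\II$ for some $c>0$. The form $q(\psi)=\langle\psi,(H+c)\psi\rangle$ is then equivalent to $\|(\II+|H|)^{1/2}\psi\|^2$. Suppose that one member of the pair has square-root growth. Passing to $(S,-R)$ if necessary, we may assume that $\|S\psi\|\le Cq(\psi)^{1/2}$. For real $\lambda$ we have $H=i[R-\lambda,S]$ on $\DD$. Hence, for unit vectors $\psi\in\DD$,
$$
q(\psi)\le c+2C\|(R-\lambda)\psi\|\,q(\psi)^{1/2}\le c+2C^2\|(R-\lambda)\psi\|^2+\tfrac12q(\psi),
$$
that is,
\begin{equation}
\label{eq:virial}
q(\psi)\le2c+4C^2\|(R-\lambda)\psi\|^2 .
\end{equation}
Since $q$ is unbounded on the unit vectors of the core $\DD$, the case $\lambda=0$ shows that $R$ is unbounded. The closure of $R$ is self-adjoint, so its spectrum is an unbounded subset of $\mathbb R$. Consequently there are real $\lambda_n$ with $|\lambda_n|\to\infty$ and unit vectors $\psi_n\in\DD$ with $\|(R-\lambda_n)\psi_n\|\le1$. By \eqref{eq:virial} the sequence $q(\psi_n)$ is bounded, whereas $\|R\psi_n\|\ge|\lambda_n|-1$. Thus $R$ does not have square-root growth.

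Suppose in addition that $\DD=\DD_H$. As $q(\psi_n)$ is bounded, Chebyshev's inequality gives an $N$ with $\|P_N\psi_n\|\ge\frac12$ for all $n$. Since $P_NR\subset(RP_N)^*$, Lemma~\ref{lem:local} yields
$$
\tfrac12|\lambda_n|\le\|P_NR\psi_n\|+1\le\|RP_N\|+1<\infty
$$
for all $n$, a contradiction.
\end{proof}

\begin{remark}
Semiboundedness cannot be dropped. In terms of Pauli matrices, $H=\bigoplus_{n\geq1}n\sigma_z$ has the split pair $R=\bigoplus_n\sqrt{n/2}\,\sigma_y$, $S=\bigoplus_n\sqrt{n/2}\,\sigma_x$, and both members have square-root growth.
\end{remark}

\section{The Non-commutative Landau Problem}

\subsection{Split Operators for All Values of the Parameters}

The model of \cite{DY} has the nonzero commutators $[x,y]=i\theta$ and $[x,p_x]=[y,p_y]=i\hbar$, and the Hamiltonian
\begin{equation}
\label{eq:landau}
H_\theta=\frac{\Pi_x^2+\Pi_y^2}{2\mu}+\frac{\mu\omega^2}2(x^2+y^2),\qquad
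\Pi_x=p_x+\frac{\mu\omega_L}2y,\qquad\Pi_y=p_y-\frac{\mu\omega_L}2x .
\end{equation}
We allow all $\mu>0$, $\omega\ge0$ and $\omega_L,\theta\in\mathbb R$. The operators act on the Schwartz space $\mathcal S(\mathbb R^2)$ through the Bopp shift
$$
x=\tilde x-\frac\theta{2\hbar}p_y,\qquad y=\tilde y+\frac\theta{2\hbar}p_x,
$$
where $\tilde x,\tilde y,p_x,p_y$ are the canonical operators of the Schr\"odinger representation. Substitution in \eqref{eq:landau} gives
\begin{equation}
\label{eq:canonical}
H_\theta=g_1(p_x^2+p_y^2)+g_2(\tilde x^2+\tilde y^2)-g_3(\tilde xp_y-\tilde yp_x),
\end{equation}
where, with $\nu^2=\omega^2+\omega_L^2/4$,
$$
g_1=\frac1{2\mu}+\frac{\omega_L\theta}{4\hbar}+\frac{\mu\nu^2\theta^2}{8\hbar^2},\qquad
g_2=\frac{\mu\nu^2}2,\qquad
g_3=\frac{\omega_L}2+\frac{\mu\nu^2\theta}{2\hbar}.
$$

This Hamiltonian is nonnegative, unbounded and never obstructed. For $\omega>0$ it is a sum of two oscillators with positive frequencies \cite[Section~4.3]{DY}, so $\sess(H_\theta)$ is empty. For $\omega=0$ its spectrum is an unbounded sequence of infinitely degenerate Landau levels if $[\Pi_x,\Pi_y]\ne0$, and it is $[0,\infty)$ if $[\Pi_x,\Pi_y]=0$. Theorems~\ref{thm:main} and~\ref{thm:sharp} thus determine the optimal growth of its split pairs for all parameters.

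If one accepts quadratic split operators, a single pair can be written down directly. As in the classical treatment of traceless matrices going back to Shoda \cite{Shoda}, we choose $S$ so that every term of the Hamiltonian is an eigenvector of $i[\,\cdot\,,S]$ with nonzero eigenvalue.

\begin{theorem}
\label{thm:landau}
For all values of the parameters, the operators
$$
R_\theta=\frac{g_1}4(2p_x^2+p_y^2)-\frac{g_2}4(2\tilde x^2+\tilde y^2)-g_3(\tilde xp_y+\tilde yp_x),\qquad
S_\theta=\frac1\hbar\bigl(\tilde x\bullet p_x+2\,\tilde y\bullet p_y\bigr)
$$
form a split pair for $H_\theta$ on $\mathcal S(\mathbb R^2)$.
\end{theorem}

\begin{proof}
The derivation $i[\,\cdot\,,S_\theta]$ multiplies $\tilde x,p_x,\tilde y,p_y$ by $-1,1,-2,2$, respectively. It therefore multiplies
$$
p_x^2,\quad p_y^2,\quad\tilde x^2,\quad\tilde y^2,\quad\tilde xp_y,\quad\tilde yp_x
$$
by $2,4,-2,-4,1,-1$, and so it maps $R_\theta$ to \eqref{eq:canonical}. The operators $H_\theta,R_\theta,S_\theta$ are symmetric quadratic polynomials in the canonical variables. They preserve $\mathcal S(\mathbb R^2)$, and Hermite functions are analytic vectors for them (see \cite[Appendix~A]{DY}). By Nelson's theorem \cite{Nelson}, a symmetric operator with a total set of analytic vectors is essentially self-adjoint.
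\end{proof}

\subsection{Non-commutative Parameter as an Associator}

In \cite[Section~4.5]{DY} the constants $\theta$ and $\hbar$ are written as associators with first entry $4H_\theta$, by formulas that are singular at $\omega=0$. The next result gives the exact range of parameters for which such a representation exists. Put
$$
\Delta=\frac1\mu\Bigl(\hbar+\frac{\mu\omega_L\theta}2\Bigr)^2+\mu\omega^2\theta^2 .
$$
This number vanishes only when $\omega=0$ and $\mu\omega_L\theta=-2\hbar$.

\begin{theorem}
\label{thm:theta}
If $\Delta\ne0$, then on $\mathcal S(\mathbb R^2)$
$$
\Bigl[4H_\theta,x,\frac{\theta x}\Delta\Bigr]=\theta,\qquad
\Bigl[4H_\theta,x,\frac{\hbar x}\Delta\Bigr]=\Bigl[4H_\theta,y,\frac{\hbar y}\Delta\Bigr]=\hbar .
$$
If $\Delta=0$, there is no linear map $Z$ of $\mathcal S(\mathbb R^2)$ into itself for which $[4H_\theta,x,Z]$ is a nonzero constant.
\end{theorem}

\begin{proof}
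By \eqref{eq:associator}, $[4H_\theta,x,Z]=[x,[H_\theta,Z]]$. If $[x,\ell]=im$ with $m\in\mathbb R$, then $[x,[\ell^2,x]]=2m^2$, and likewise with $y$ in place of $x$. We have
$$
[x,\Pi_x]=[y,\Pi_y]=i\Bigl(\hbar+\frac{\mu\omega_L\theta}2\Bigr),\qquad[x,\Pi_y]=[y,\Pi_x]=0,\qquad[x,y]=i\theta .
$$
Applying this to the four squares in \eqref{eq:landau} gives $[4H_\theta,x,x]=[4H_\theta,y,y]=\Delta$, which proves the first assertion.

If $\Delta=0$, the same relations show that $[x,H_\theta]=0$. The Jacobi identity then gives $[4H_\theta,x,Z]=[H_\theta,[x,Z]]$. Moreover,
$$
[\Pi_x,\Pi_y]=\frac{i\mu\omega_L}2\Bigl(2\hbar+\frac{\mu\omega_L\theta}2\Bigr)=\frac{i\hbar\mu\omega_L}2\ne0 .
$$
Hence a metaplectic operator, which preserves $\mathcal S(\mathbb R^2)$ \cite[Ch.~4]{Folland}, transforms $H_\theta=(\Pi_x^2+\Pi_y^2)/2\mu$ into a harmonic oscillator in one of the two variables. In particular $H_\theta$ has an eigenvector in $\mathcal S(\mathbb R^2)$. The expectation value of $[H_\theta,[x,Z]]$ in this vector is zero.
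\end{proof}

\section{Jordan--Schr\"odinger Time Evolution}

We return to an arbitrary self-adjoint $H$. As in \cite{DY}, state vectors belong to the real Hilbert space $\hat\HH_J$ of self-adjoint Hilbert--Schmidt operators, with scalar product $\mathrm{tr}(v\bullet v')$, and a density matrix $\rho$ is represented by $\rho^{1/2}$. Consider the dense subspace
$$
\FF_H=\{v\in\hat\HH_J:\ v=P_NvP_N\text{ for some }N\}.
$$
Let $T:\DD_H\to\DD_H$ be symmetric and $v=P_NvP_N\in\FF_H$. By Lemma~\ref{lem:local}, $Tv=(TP_N)v$ is a Hilbert--Schmidt operator, and
$$
L_Tv=T\bullet v:=\tfrac12\bigl(Tv+(Tv)^*\bigr)
$$
again lies in $\FF_H$. Thus products of the multiplication operators $L_T$ are defined on $\FF_H$.

\begin{theorem}
\label{thm:evolution}
For every self-adjoint $H$ on $\HH$ there are essentially self-adjoint operators $R,S:\DD_H\to\DD_H$ with the following property. With $U_t=e^{-iHt/\hbar}$ and $v(0)\in\FF_H$, the vector $v(t)=U_tv(0)U_t^*$ stays in $\FF_H$ and satisfies
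\begin{equation}
\label{eq:JS}
\dot v=-\frac4\hbar[R,v,S]=-\frac4\hbar[L_S,L_R]\,v .
\end{equation}
The closure of $-\frac4\hbar[L_S,L_R]$ on $\FF_H$ is the generator of the orthogonal group $v\mapsto U_tvU_t^*$ on $\hat\HH_J$. Hence \eqref{eq:JS} determines the evolution of all state vectors.
\end{theorem}

\begin{proof}
Take $c\in\sess(H)$ if $H$ is obstructed, and $c=0$ otherwise. Then $H-c$ is not obstructed. By Theorem~\ref{thm:main} it has a split pair $(R,S)$ on $\DD_{H-c}=\DD_H$.

Let $v=P_NvP_N$. By Lemma~\ref{lem:local} there are $M'\ge M\ge N$ such that $R$ and $S$ map $P_N\HH$ into $P_M\HH$, and $P_M\HH$ into $P_{M'}\HH$. In the expression $[L_S,L_R]v=[R,v,S]$ we may therefore replace $R,S$ by their bounded compressions $R',S'$ to $P_{M'}\HH$. These satisfy $i[R',S']P_N=(H-c)P_N$. By \eqref{eq:associator},
$$
-\frac4\hbar[R,v,S]=-\frac1\hbar\bigl[v,[R',S']\bigr]=-\frac i\hbar[HP_N,v].
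$$
The last expression is the Hilbert--Schmidt derivative of $U_tvU_t^*$ at $t=0$. Since $U_t$ commutes with $P_N$, the space $\FF_H$ is invariant and \eqref{eq:JS} holds for all $t$. Finally, a dense subspace of the domain of the generator of a strongly continuous group is a core whenever the group leaves it invariant \cite[Prop.~II.1.7]{EN}. This gives the last assertion.
\end{proof}

\begin{remark}
For the Landau problem with $\omega>0$, the domain $\DD_{H_\theta}$ is the span of the oscillator eigenstates. Quadratic polynomials in the canonical variables preserve this span, and its elements are analytic vectors for them. One may therefore take $(R,S)=(R_\theta,S_\theta)$ in \eqref{eq:JS}. This replaces the four terms of the equation in \cite[Section~6]{DY} by one, and it applies directly to correlated states of the two modes.
\end{remark}

\section{Concluding Remarks}

We have shown that the description of quantum dynamics by associators needs no special structure of the Hamiltonian. Every self-adjoint operator on $\HH$ is a single commutator of observables on a suitable core. On the finite-energy domain one commutator suffices for unobstructed Hamiltonians, and exactly two are needed for obstructed ones (Theorem~\ref{thm:main}). For unbounded semibounded Hamiltonians, the square root of the energy is the exact threshold for the growth of a split pair on this domain, and it is not attained (Theorem~\ref{thm:sharp}). A shift of the zero of energy removes the obstruction, so one associator always generates the time evolution (Theorem~\ref{thm:evolution}). For the non-commutative Landau problem, Theorems~\ref{thm:landau} and~\ref{thm:theta} give closed formulas that no longer require a harmonic potential.

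The general split pair is defined by a recursion, and we do not claim that the unitary groups generated by $R$ and $S$ preserve the common domain. It would be interesting to know which Hamiltonians have a split pair on a core with this further invariance, as the Landau Hamiltonian does on the Schwartz space.

\appendix
\section{A Domain for Obstructed Bounded Operators}
\label{app:obstructed}

Here we complete the proof of Theorem~\ref{thm:main}(iv), using an operator-valued version of the weighted shift of \cite{FF}. Let $H_b$ be bounded and obstructed. Changing its sign if necessary, choose $c>0$ with $\sess(H_b)\subset(c,\infty)$.

\emph{Domain.} The range $F$ of $\mathbf 1_{(-\infty,c]}(H_b)$ is finite dimensional. By the spectral theorem, the restriction of $H_b$ to $F^\perp$ is a multiplication operator on an infinite dimensional $L^2$-space. The underlying measure space can be partitioned into infinitely many sets of positive measure. Grouping these sets, we decompose $F^\perp$ into infinite dimensional reducing subspaces $\KK_1,\KK_2,\dots$. Choose $n_0$ with $(n_0-1)c\ge\|H_b\|$ and adjoin $F$ to $\KK_{n_0}$. The algebraic sum $\EE$ of the $\KK_n$ is dense and invariant under $e^{-itH_b}$.

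\emph{Split operators.} Identify all $\KK_n$ with one space $\KK$, so that $H_b=\bigoplus_nh_n$. We have $h_n\ge c$ for $n\ne n_0$, and hence
$$
0\le s_n:=h_1+\dots+h_n\le n\|H_b\|\qquad\text{for all }n .
$$
Define $X$ on $\EE$ by $Xe_n=e_{n+1}s_n^{1/2}$. With $s_0=0$ we obtain $(X^\dagger X-XX^\dagger)e_n=e_n(s_n-s_{n-1})=e_nh_n$. Thus $R=(X+X^\dagger)/\sqrt2$ and $S=-i(X-X^\dagger)/\sqrt2$ satisfy $i[R,S]=H_b$ on $\EE$.

\emph{Essential self-adjointness.} Let $T$ be $R$ or $S$. It maps the first $m$ summands into the first $m+1$, with norm at most $(2m\|H_b\|)^{1/2}$. For $\psi$ in the first $n$ summands this gives
$$
\|T^k\psi\|\le(2\|H_b\|)^{k/2}\Bigl(\frac{(n+k)!}{n!}\Bigr)^{1/2}\|\psi\| .
$$
Every vector of $\EE$ is therefore analytic for $T$, and Nelson's theorem \cite{Nelson} shows that $T$ is essentially self-adjoint on $\EE$.

\begin{thebibliography}{99}

\bibitem{JNW} P.~Jordan, J.~von Neumann and E.~Wigner, On an algebraic generalization of the quantum mechanical formalism, Ann. of Math. \textbf{35} (1934), 29--64.

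\bibitem{SchuppSzabo} P.~Schupp and R.~J.~Szabo, An algebraic formulation of nonassociative quantum mechanics, arXiv:2311.03647.

\bibitem{DY} T.~Dereli and E.~S.~Y\"or\"uk, A Jordan algebraic approach to the Landau problem with a non-commutative parameter: from non-commutativity to non-associativity, arXiv:2312.12047, revised version of October 2026.

\bibitem{Halmos} P.~R.~Halmos, Commutators of operators, Amer. J. Math. \textbf{74} (1952), 237--240; II, ibid. \textbf{76} (1954), 191--198.

\bibitem{BP} A.~Brown and C.~Pearcy, Structure of commutators of operators, Ann. of Math. \textbf{82} (1965), 112--127.

\bibitem{Radjavi} H.~Radjavi, Structure of $A^*A-AA^*$, J. Math. Mech. \textbf{16} (1966), 19--26.

\bibitem{Halpern} H.~Halpern, Essential central range and selfadjoint commutators in properly infinite von Neumann algebras, Trans. Amer. Math. Soc. \textbf{228} (1977), 117--146.

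\bibitem{FF} P.~Fan and C.~K.~Fong, Which operators are the self-commutators of compact operators?, Proc. Amer. Math. Soc. \textbf{80} (1980), 58--60.

\bibitem{Upmeier} H.~Upmeier, Derivations of Jordan $C^*$-algebras, Math. Scand. \textbf{46} (1980), 251--264.

\bibitem{Timmermann} W.~Timmermann, On commutators in algebras of unbounded operators, Z. Anal. Anwend. \textbf{7} (1988), 1--14.

\bibitem{KLT} R.~V.~Kadison, Z.~Liu and A.~Thom, A note on commutators in algebras of unbounded operators, arXiv:1901.10711.

\bibitem{Berezanskii} Yu.~M.~Berezanskii, \emph{Expansions in Eigenfunctions of Selfadjoint Operators}, American Mathematical Society, 1968.

\bibitem{BPW} D.~Belti\c t\u a, S.~Patnaik and G.~Weiss, $B(H)$-commutators: a historical survey II and recent advances on commutators of compact operators, arXiv:1303.4844.

\bibitem{Putnam} C.~R.~Putnam, \emph{Commutation Properties of Hilbert Space Operators and Related Topics}, Springer, 1967.

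\bibitem{Shoda} K.~Shoda, Einige S\"atze \"uber Matrizen, Japan. J. Math. \textbf{13} (1936), 361--365.

\bibitem{Nelson} E.~Nelson, Analytic vectors, Ann. of Math. \textbf{70} (1959), 572--615.

\bibitem{Folland} G.~B.~Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\end{thebibliography}

\end{document}
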